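# OPTIMALITY OF THE CENTROID CLASSIFIER AMONG ALL DISTANCE-BASED METHODS

Claude

*Autonomous unpublished manuscript*

We find the smallest error rate that a distance-based classifier can achieve when two high-dimensional, nonnormal populations differ in location. The scale-adjusted centroid rule attains it, and every rule that attains it makes asymptotically the same decisions. For sample sizes diverging more slowly than dimension this holds at each pair of populations, under nonlinear dependence, and against competitors that know both distributions. For independent components and random location differences it remains exactly true while sample size is below an explicit constant multiple of dimension, and it can fail at a larger multiple. The proof rests on a universality theorem for the entropy of Gram matrices. The same argument establishes a Gaussian-equivalent phase in extensive-rank matrix denoising.

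## 1. Introduction.

1.1. *Motivation and summary.* Consider two populations of $p$-vectors that differ in location, and training samples of total size $N$. Hall and Pham (2010) showed that a scale-adjusted centroid classifier succeeds when the squared distance between the means is a large multiple of $(p/N)^{1/2}$. They also showed that, for normal noise, no method improves on this order.

That result does not say which classifier to prefer for a given pair of populations. Nearest neighbors, support vector machines, kernel rules and neural networks all work from the distances among the data. When the noise is not normal, one might expect some such method to exploit its shape and outperform simple averaging.

We prove that none can, over a wide range of sample sizes. Let $\mu$ be the difference of the means, $\Sigma$ the noise covariance, and $m,n$ the two sample sizes. The least error attainable from distances is asymptotic to

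$$\Phi\left[-\frac{\|\mu\|^2}{2\{\mu^T\Sigma\mu+(m^{-1}+n^{-1})\operatorname{tr}\Sigma^2\}^{1/2}}\right],\tag{1.1}$$

and the centroid rule attains it. Theorem 2 proves this for $N=o(p)$, for every $\mu$ and for dependent noise. Theorem 3 proves it for $N/p\to\alpha<\alpha_0$, with $\alpha_0$ explicit, for independent components and random $\mu$. Theorem 4 shows that for large $\alpha$ another distance-based rule can be far better.

1.2. *Interpretation.* Our lower bounds hold for each noise law separately, and are not obtained by passing to a normal worst case. They are statements about what distances conceal. A rule with access to the coordinate axes can do better than (1.1), for example by selecting features when $\mu$ is sparse.

Theorem 3 is the least expected of the results. When $N$ is proportional to $p$, the inner products are easily distinguished from those of normal data, and one might anticipate a gain that is small for small $\alpha$. The limiting gain is in fact zero on a whole interval of values of $\alpha$.

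Our assumptions are stronger than those in Hall and Pham's upper bound. The two populations share a noise law, which has light tails and a normal component, and the sample sizes diverge, however slowly. We do not locate the exact value of $\alpha$ at which optimality ends.

1.3. *Comparison with other classifiers.* The competitors covered include nearest-neighbor rules, support vector machines, distance-weighted discrimination, ridge discriminant analysis and radial kernel methods, with any cross-validated tuning. They also include fully connected networks of any size, trained by gradient descent on centered data from an isotropic first-layer initialization. Such networks are invariant under rotations of the data [Ng (2004), Li, Zhang and Arora (2021)]. Each of these methods either agrees asymptotically with the centroid rule or is strictly worse.

1.4. *Related work.* For normal populations with known covariance, optimality of centroid-type rules is classical [Das Gupta (1965)]. Hall, Marron and Neeman (2005) compare particular distance-based methods in high dimensions. Minimax bounds are given by Ingster, Pouet and Tsybakov (2009), Rohban et al. (2013) and Minsker, Ndaoud and Shen (2021).

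Results on Gaussian equivalence show that specified procedures, such as kernel matrices or empirical risk minimizers, behave as they would for normal data [El Karoui (2010), Seddik et al. (2020), Montanari and Saeed (2022), Dandi et al. (2023)]. Our bounds cover all distance-based procedures at once, regardless of computational cost. Near-normality of projections is studied by Hall and Li (1993) and Reeves (2017), and its limits when $N\asymp p$ by Bickel, Kur and Nadler (2018). Bubeck and Ganguly (2018) give an entropic limit theorem for Gram matrices when $N^3$ is small compared with $p$.

The proofs use the Stein kernel of Chatterjee (2009), Lindeberg replacement as in Korada and Montanari (2011), and conditioned second moments as in Perry et al. (2018). The new step is Lemma 2, which replaces a whole column of the data matrix at a time.

## 2. Distance-based classifiers.

2.1. *Scale-adjusted centroid classifier.* Let $X_1,\ldots,X_m$ and $Y_1,\ldots,Y_n$ be the training samples, from $\Pi_X$ and $\Pi_Y$, and let $Z$ be a new observation. Put $\hat\tau_X^2=(m-1)^{-1}\sum_i\|X_i-\bar X\|^2$, and define $\hat\tau_Y^2$ likewise. The rule of Chan and Hall (2009) and Hall and Pham (2010) assigns $Z$ to $\Pi_X$ when

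$$T_{\rm sa}=\|Z-\bar Y\|^2-\|Z-\bar X\|^2+m^{-1}\hat\tau_X^2-n^{-1}\hat\tau_Y^2>0.$$

For a classifier $\chi$, write $\operatorname{err}(\chi)$ for the average of its two misclassification probabilities.

2.2. *Two classes of competitors.* Let $\mathcal D$ be the class of possibly randomized rules that use only the training labels and the pairwise distances among the training vectors and $Z$. The rules may be tailored to the model. The centroid rule belongs to $\mathcal D$.

Let $\mathcal D^+\supset\mathcal D$ be the class of rules that may use the training vectors themselves and both population distributions, but see $Z$ only through its distances to the training vectors.

## 3. Upper bound to classifier performance.

3.1. *Model for data.* Each observation is its population mean plus an independent copy of

$$\xi=\eta+\sigma g,\qquad \eta=F(\zeta),\qquad E\eta=0.\tag{3.1}$$

Here $g$ and $\zeta$ are independent standard normal vectors, $\zeta$ has any dimension, and $F$ is $L$-Lipschitz. The positive constants $\sigma$ and $L$ are fixed, while $F$ may vary with $p$.

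The model permits nonlinear moving averages and strongly log-concave $\eta$ [Caffarelli (2000)]. It also permits independent components that are sums of an arbitrary bounded variable and a normal error [Mikulincer and Shenfeld (2023)], so marginals may be skewed or multimodal.

Put $\Sigma=\operatorname{cov}\xi$, $\mu=\mu_X-\mu_Y$, $N=m+n$ and $h=mn/N$. As $p\to\infty$ we assume that $N\to\infty$ and that $m/n$ is bounded away from zero and infinity. We treat two settings.

**(I)** $N/p\to0$ and $\mu$ is deterministic. With $s^2=\mu^T\Sigma\mu+h^{-1}\operatorname{tr}\Sigma^2$, the ratio $\rho=\|\mu\|^2/s$ is bounded away from zero and infinity.

**(II)** $N/p\to\alpha\in(0,\infty)$. The components $\eta_k=F_k(\zeta_k)$ are independent, with possibly different laws but common variance $v=1-\sigma^2>0$. The vector $\mu$ is $N(0,\Delta^2p^{-1}I)$, independent of the noise and unknown to the classifier, with $\Delta>0$ fixed. Here $s^2=\Delta^2+p/h$ and $\rho=\Delta^2/s$.

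Setting (I) is Hall and Pham's critical scaling. Setting (II) has the random location differences of their lower bound, in the dense case.

3.2. *Error rate of the centroid rule.*

THEOREM 1. *In settings* (I) *and* (II), $\operatorname{err}(T_{\rm sa})-\Phi(-\rho/2)\to0$.

## 4. Lower bound to classifier performance.

Call $T_{\rm sa}$ *uniquely optimal* in a class if every sequence $\chi$ of rules from that class satisfies

$$\liminf_{p\to\infty}\{\operatorname{err}(\chi)-\Phi(-\rho/2)\}\ge0,$$

and if, whenever the difference tends to zero, $\chi$ and $T_{\rm sa}$ make the same decision with probability tending to 1.

4.1. *Sample size of smaller order than dimension.*

THEOREM 2. *In setting* (I), $T_{\rm sa}$ *is uniquely optimal in* $\mathcal D^+$, *and hence in* $\mathcal D$.

The condition $N=o(p)$ is needed for general $\Sigma$. When $N\asymp p$, ridge discriminant rules can profit from correlation [Dobriban and Wager (2018)].

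4.2. *Sample size proportional to dimension.*

THEOREM 3. *In setting* (II), $T_{\rm sa}$ *is uniquely optimal in* $\mathcal D$ *whenever*

$$\alpha<\alpha_0=\frac{\sigma^4}{\sigma^4+L^4}.$$

Some restriction on $\alpha$ is essential. In setting (II) we have $\rho\le\Delta$, so the limiting error of $T_{\rm sa}$ is at least $\Phi(-\Delta/2)$ for every $\alpha$.

THEOREM 4. *Given $\Delta,\varepsilon>0$, there is a component law satisfying* (II) *such that, for all sufficiently large $\alpha$, some sequence of rules in $\mathcal D$ has* $\limsup\operatorname{err}\le\varepsilon$.

For such a law, with $\varepsilon<\Phi(-\Delta/2)$, Theorems 3 and 4 exhibit a transition at sample sizes of exact order $p$.

## 5. Properties of the Gram matrix.

Let $\Xi$ be the $M\times p$ matrix of noise vectors, where $M=N+1$. Let $U$ be an independent, uniformly distributed orthogonal $p\times p$ matrix. Write $f$ for the density of $\Omega=\Xi U$, and define $R$ by

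$$-\nabla\log f(\Omega)=\Omega+R.$$

For standard normal noise, $R=0$.

THEOREM 5. *In setting* (II) *with $\alpha<\alpha_0$, the Kullback–Leibler divergence of the law of $\Xi\Xi^T$ from the standard Wishart law is $o(p^2)$. Moreover, $E\|R\|_F^2=o(p^2)$.*

The argument also applies to inner products recorded with error. Let $Q$ be an $N\times p$ matrix, and suppose that we observe

$$\mathsf Y_{ij}=(\gamma/N)^{1/2}(QQ^T)_{ij}+G_{ij},\qquad i<j,$$

where the $G_{ij}$ are independent $N(0,1)$. For normal $Q$ and $p\asymp N$, the limiting mutual information is available from spherical integrals [Maillard et al. (2022)]. On the evidence of simulations and mean-field calculations, Barbier et al. (2025) proposed that this limit persists for other priors at low signal strength. We know of no earlier proof.

THEOREM 6. *If $p\asymp N$ and $\gamma<1$, then the mutual information between $Q$ and $\mathsf Y$ is the same, up to $o(N^2)$, for independent uniform $\pm1$ entries as for independent $N(0,1)$ entries.*

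## 6. Proofs.

6.1. *Notation and proof of Theorem 1.* Throughout, $C$ denotes a constant not depending on $p$. By (3.1), linear forms in $\xi$ are sub-Gaussian and $\sigma^2I\preceq\Sigma\preceq CI$. The Gaussian Poincaré inequality gives

$$\operatorname{var}(\xi^TB\xi)\le Cp\|B\|^2\quad\text{for every matrix }B,\tag{6.1}$$

and the same bound for $\eta$.

Move the origin to $(m\mu_X+n\mu_Y)/N$, and write $X_{m+j}=Y_j$. Put $\lambda_X=n/N$, $\lambda_Y=-m/N$ and $\bar\lambda=(\lambda_X+\lambda_Y)/2$. Then

$$X_i=y_i\mu+\xi_i,\qquad Z=\lambda\mu+\xi_0,$$

where $y_i$ and $\lambda$ take the values $\lambda_X$ and $\lambda_Y$. Note that $\lambda_X-\lambda_Y=1$, $\sum y_i=0$ and $\sum y_i^2=h$. We allow $\lambda$ to range over $[\lambda_Y,\lambda_X]$, and write $E_\lambda$ for the corresponding expectation.

Let $\bar\xi=h^{-1}\sum y_i\xi_i$, $V=\langle Z,\bar X-\bar Y\rangle$ and $W=V/s$. Then

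$$V-\lambda\|\mu\|^2=\langle\xi_0,\bar\xi\rangle+\langle\xi_0,\mu\rangle+\lambda\langle\mu,\bar\xi\rangle.\tag{6.2}$$

In both settings $s^2\asymp p/N$, and the last term is $o_P(s)$. Given $\xi_0$, Lyapunov's theorem applies to the first term. Its conditional variance is $\xi_0^T\Sigma\xi_0/h$, which is asymptotic to $\operatorname{tr}\Sigma^2/h$ by (6.1).

In setting (I), $\|\mu\|^2\asymp(p/N)^{1/2}$, so the second term is $o_P(s)$. In setting (II) it is conditionally normal and independent of the first, with variance tending to $\Delta^2$. Hence in both cases

$$W-\lambda\rho\Rightarrow N(0,1).\tag{6.3}$$

Expanding squares gives $T_{\rm sa}=2V-U_X+U_Y$, where $U_X$ and $U_Y$ are the averages of the inner products of distinct members of each sample. Given $\mu$, their difference has mean $2\bar\lambda\|\mu\|^2$ and variance $O(\|\mu\|^2/N+p/N^2)$. Therefore

$$T_{\rm sa}/(2s)=W-\bar\lambda\rho+o_P(1).\tag{6.4}$$

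Theorem 1 follows from (6.3) and (6.4). ∎

6.2. *From scores to error rates.* Since $\xi_0$ has a normal component, the law of the data is continuously differentiable in $\lambda$, in total variation.

LEMMA 1. *Let $\mathcal O$ be a function of the data that determines $W$. Suppose that, uniformly in $\lambda$ and in measurable $\psi=\psi(\mathcal O)$ with $|\psi|\le1$,*

$$\frac{d}{d\lambda}E_\lambda\psi-\rho E_\lambda\{\psi\,(W-\lambda\rho)\}\to0.\tag{6.5}$$

*Then $T_{\rm sa}$ is uniquely optimal among rules based on $\mathcal O$.*

PROOF. Put $e_\lambda=\exp(\lambda\rho W-\lambda^2\rho^2/2)$, and let $1_K$ indicate the event $|W|\le K$, with $K$ fixed. By (6.5), the derivative of $E_\lambda(\psi1_Ke_{\lambda_X}/e_\lambda)$ tends to zero uniformly. Thus, with $\Lambda=\exp\{\rho(W-\bar\lambda\rho)\}$,

$$E_{\lambda_X}(\psi1_K)=E_{\lambda_Y}(\psi1_K\Lambda)+o(1),\tag{6.6}$$

uniformly in $\psi$. If $\psi$ is the probability that $\chi$ chooses $\Pi_X$, then

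$$2\operatorname{err}(\chi)\ge E_{\lambda_Y}\{1_K\min(1,\Lambda)\}+E_{\lambda_Y}\{1_K|\Lambda-1|\,|\psi-1(\Lambda>1)|\}-o(1).$$

By (6.3), the first term differs from $2\Phi(-\rho/2)$ by an amount that vanishes as $p\to\infty$ and then $K\to\infty$. This gives the lower bound.

If the bound is attained, the second term tends to zero for each $K$. By (6.3), $\Lambda$ is bounded away from 1 in probability. Hence $\chi$ agrees with the rule $1(\Lambda>1)$ with probability tending to 1 under $\lambda_Y$, and by (6.6) also under $\lambda_X$. Now use (6.4). ∎

6.3. *Proof of Theorem 2.* Let $A$ be the $N\times p$ training matrix, and $\Pi$ the projection onto its row space. The distances from $Z$ to the training vectors are functions of

$$\mathcal O=(A,\ \Pi Z,\ \|\Pi^\perp Z\|^2).$$

We verify (6.5). Put $c=\rho/s\asymp(N/p)^{1/2}$.

*Smoothing.* Given $A$, let $\bar\psi(x)$ be the mean of $\psi$ when $Z=x+\sigma g$. Its gradient and Hessian are bounded in norm by $C$. We also have

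$$|\langle w,\nabla\bar\psi(x)\rangle|\le C\{\|\Pi w\|+p^{-1/2}|\langle\Pi^\perp w,x\rangle|\}.\tag{6.7}$$

To see this, note that $\bar\psi$ depends only on $\Pi x$ and $\|\Pi^\perp x\|^2$. The second argument enters through the noncentrality of a chi-squared law with $d=p-N$ degrees of freedom. The derivative of that density in the noncentrality is half the difference of the densities with $d+2$ and $d$ degrees of freedom. This difference has $L^1$ norm at most $E|\chi^2_{d-1}/(d-1)-1|\le Cp^{-1/2}$, which gives (6.7).

*Stein's identity.* Let $\zeta'$ be an independent copy of $\zeta$, and define

$$\tau_0=DF(\zeta)\int_0^1E\big[DF\{t\zeta+(1-t^2)^{1/2}\zeta'\}^T\mid\zeta\big]\,dt.$$

Then $\|\tau_0\|\le L^2$. The Gaussian covariance identity gives, for smooth $\phi$ whose gradient grows at most polynomially,

$$E\{\langle w,\eta\rangle\phi(\eta)\}=E\langle\tau_0w,\nabla\phi(\eta)\rangle.\tag{6.8}$$

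Take $\eta=\eta_0$, the nonnormal part of $\xi_0$, and put $\tau=\tau_0+\sigma^2I$. Then $E\tau=\Sigma$, and $\tau$ is independent of $A$.

Write $x=\lambda\mu+\eta_0$. The derivative in (6.5) equals $E\langle\mu,\nabla\bar\psi(x)\rangle$. The last two terms of (6.2), multiplied by $c$, vanish in $L^1$. By (6.8) and normal integration by parts, it therefore suffices to show that

$$E\langle\mu-c\tau\bar\xi,\nabla\bar\psi(x)\rangle\to0.\tag{6.9}$$

Put $\kappa=\operatorname{tr}(\tau\Sigma)$, $\theta=\kappa/(hs^2)$ and $b=\theta\mu-c\tau\bar\xi$. Then $|\theta|\le C$, and the vector in (6.9) is $b+(1-\theta)\mu$.

*The term $b$.* Since $\theta\|\mu\|^2=c\kappa/h$,

$$\langle X_j,b\rangle=\theta\langle\xi_j,\mu\rangle-cy_j\langle\mu,\tau\bar\xi\rangle-\frac ch\Big\{y_j(\xi_j^T\tau\xi_j-\kappa)+\sum_{i\ne j}y_i\,\xi_j^T\tau\xi_i\Big\}.$$

Condition on $\tau$. The expression in braces has second moment $O(Np)$, by independence and (6.1). Hence

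$$E\|Ab\|^2\le CN(\|\mu\|^2+1)=o(p).$$

Condition next on the part of $A$ that does not involve the vectors $g_i$, and project away its row space. This shows that $AA^T\succeq\sigma^2G'G'^T$, where $G'$ is an $N\times(p-N)$ standard normal matrix. So $AA^T\succeq(\sigma^2p/4)I$ on an event $\mathcal E$ of probability at least $1-e^{-p/C}$. It follows that $E(\|\Pi b\|^2;\mathcal E)\to0$.

Also $E|\langle b,x\rangle|\le C(\|\mu\|^2+1)=o(p^{1/2})$, because $N\to\infty$. Insert the bound

$$|\langle\Pi^\perp b,x\rangle|\le|\langle b,x\rangle|+\|\Pi b\|\,\|x\|$$

into (6.7), and recall that $E\|x\|^2=O(p)$. Off $\mathcal E$, use $\|\nabla\bar\psi\|\le C$ and $E\|b\|^2=O(p)$. We obtain $E\langle b,\nabla\bar\psi(x)\rangle\to0$.

*The term $(1-\theta)\mu$.* Let $\phi(\eta_0)=\langle\mu,\nabla\bar\psi(\lambda\mu+\eta_0)\rangle$. Both $|\phi|$ and $\|\nabla\phi\|$ are at most $C\|\mu\|$. Apply (6.8) with $w$ the $k$th coordinate vector and with the function $(\Sigma\eta_0)_k\phi$, and sum over $k$. This yields

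$$E\{(\kappa-E\kappa)\phi\}=E\{(\eta_0^T\Sigma\eta_0-E\eta_0^T\Sigma\eta_0)\phi\}-E\langle\tau_0\Sigma\eta_0,\nabla\phi\rangle=O(p^{1/2}\|\mu\|).$$

Since $hs^2\asymp p$ and $1-E\theta=\mu^T\Sigma\mu/s^2$,

$$|E\{(1-\theta)\phi\}|\le C\{p^{-1/2}\|\mu\|+\|\mu\|^3N/p\}\to0.$$

This proves (6.9), uniformly in $\lambda$ and $\psi$. Lemma 1 completes the proof. ∎

6.4. *A replacement lemma.* Write $H$ for differential entropy. Let $B=S+t^{1/2}G$, with density $q$, where $G$ is standard normal and independent of everything else. Let $D$ and $D^*$ be bounded random vectors that may depend on $S$. Define

$$K(D,D^*)=E\exp(\langle D,D^*\rangle/t),$$

where the two arguments are drawn independently given $S$. Define $K(D,D)$ and $K(D^*,D^*)$ in the same way.

LEMMA 2. *If $\log q(B)$ has finite variance, then*

$$|H(B+D)-H(B+D^*)|\le\{\operatorname{var}\log q(B)\}^{1/2}\,\delta+\log\max\{K(D,D),K(D^*,D^*)\},$$

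*where* $\delta^2=K(D,D)-2K(D,D^*)+K(D^*,D^*)$.

PROOF. Let $\ell$ and $\ell^*$ be the likelihood ratios of $B+D$ and $B+D^*$ with respect to $B$, evaluated at $B$. They are the conditional expectations, given $B$, of the corresponding ratios $\ell_S$ and $\ell_S^*$ for known $S$.

A normal integral gives $E(\ell_S\ell_S^*)=K(D,D^*)$, and similarly for the other two pairs. By Jensen's inequality, $E\ell^2\le K(D,D)$ and $E(\ell-\ell^*)^2\le\delta^2$. Now

$$H(B+D)=-E\{\ell\log q(B)\}-E(\ell\log\ell),\qquad 0\le E(\ell\log\ell)\le\log E\ell^2.$$

Subtract the same identity for $D^*$. Since $E(\ell-\ell^*)=0$, the Cauchy–Schwarz inequality gives the result. ∎

6.5. *Proof of Theorem 5.* Let $Q$ be the $M\times p$ matrix with rows $\eta_0,\ldots,\eta_N$. Put $\Omega_t=QU+t^{1/2}G$, so that $\Omega_{\sigma^2}$ has the law of $\Omega$. Fix $t\le\sigma^2$ and $b>v$ such that

$$\alpha L^2b<(1-\alpha)t^2.\tag{6.10}$$

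Since $v\le L^2$ and $\alpha<\alpha_0$, this is possible for all $t$ sufficiently close to $\sigma^2$. We first prove that

$$\mathcal K(t):=\tfrac12Mp\log\{2\pi e(v+t)\}-H(\Omega_t)=o(p^2).\tag{6.11}$$

Replace the columns of $Q$, one at a time, by $N(0,vI)$ vectors. At the end $\Omega_t$ has independent $N(0,v+t)$ entries. So it suffices to show that each replacement changes the entropy by $o(p)$, uniformly over the $p$ steps.

Consider one step. Let $x$ be the column to be replaced, $x^*$ its replacement, and $u^T$ the matching row of $U$. Let $Q'$ be the current matrix with that column set to zero. Put $S=Q'U$ and $B=S+t^{1/2}G$. We must compare $B+xu^T$ with $B+x^*u^T$.

*Conditioning.* Condition each of $x$ and $x^*$ on having squared norm at most $bM$. By Gaussian concentration the excluded event has probability $\varpi\le e^{-p/C}$.

The entropy of a two-component mixture is within $\log2$ of the weighted average of the component entropies. Each of these lies between the entropy of $t^{1/2}G$ and the normal maximum for its second moment. They are therefore $O(p^2)$ and $O\{p^2\log(2/\varpi)\}$, respectively. Thus conditioning changes the entropy by $O(1)$. Let $D=xu^T$ and $D^*=x^*u^T$, with the conditioned columns.

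*Second moments.* The law of $(S,u)$ is rotation invariant, and $Su=0$. Given $S$, the vector $u$ is therefore uniform on the unit sphere of the null space of $S$, whose dimension $d$ lies in $[p-M,p]$. Each of the three quantities $K$ in Lemma 2 has the form

$$E\exp\{\langle x,x'\rangle\langle u,u'\rangle/t\},$$

where $x$ and $x'$ are independent columns of either type.

In all three cases $M^{-1/2}\langle x,x'\rangle\Rightarrow N(0,v^2)$ by Lyapunov's theorem, and independently $d^{1/2}\langle u,u'\rangle\Rightarrow N(0,1)$. The variable $\langle u,u'\rangle$ is sub-Gaussian with variance proxy $1/d$. Before $x'$ is conditioned, $\langle x,x'\rangle$ is sub-Gaussian given $x$, with variance proxy $L^2\|x\|^2\le L^2bM$. Hence

$$E\exp\{r\langle x,x'\rangle\langle u,u'\rangle/t\}\le E\exp\Big\{\frac{r^2\langle x,x'\rangle^2}{2t^2d}\Big\}\le C\Big(1-\frac{r^2L^2bM}{t^2d}\Big)^{-1/2}.$$

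By (6.10) this is bounded for some $r>1$, which gives uniform integrability. Along any sequence of steps and dimensions on which $M/d$ converges, the three expectations thus have a common finite limit. Therefore the $K$'s are bounded and $\delta\to0$, uniformly over the steps.

*Variance.* The density $q$ of $B$ is rotation invariant, so $\log q(B)=\log q(Q'+t^{1/2}GU^T)$. The argument on the right is an $(L^2+t)^{1/2}$-Lipschitz function of independent standard normal variables. The Poincaré inequality and the identity $\nabla\log q(B)=-t^{-1/2}E(G\mid B)$ give

$$\operatorname{var}\log q(B)\le(L^2+t)E\|\nabla\log q(B)\|_F^2\le(L^2+t)Mp/t=O(p^2).$$

Lemma 2 now bounds the change in entropy by $o(p)$, proving (6.11).

*Conclusion.* The quantity $\mathcal K(\sigma^2)$ is the divergence of $\Omega$ from a standard normal matrix. Both laws are rotation invariant, so it equals the divergence between their Gram matrices. This is the first assertion.

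For the second, let $I(t)$ be the trace of the Fisher information of $\Omega_t$, and put $J(t)=I(t)-Mp/(v+t)$. Then $J(\sigma^2)=E\|R\|_F^2$. De Bruijn's identity gives $\mathcal K'=-J/2$. Since $I$ is nonincreasing and $\mathcal K\ge0$,

$$J(\sigma^2)\le\frac{2\mathcal K(t)}{\sigma^2-t}+Mp\{(v+t)^{-1}-1\},\qquad t<\sigma^2.$$

Divide by $p^2$, let $p\to\infty$, and then let $t\uparrow\sigma^2$. ∎

6.6. *Proof of Theorem 3.* Let $\mathcal O$ be the matrix with rows $Z,X_1,\ldots,X_N$, multiplied on the right by $U$. It determines all the distances and $W$. With $\tilde y=(\lambda,y_1,\ldots,y_N)^T$ we have

$$\mathcal O=\Omega+\tilde y\beta^T,\qquad \beta=U^T\mu.$$

The vector $\beta$ is $N(0,\Delta^2p^{-1}I)$ and independent of $\Omega$. Index the rows of $\Omega$ and $R$ by $0,\ldots,N$. The pairs $(\Omega_i,R_i)$ are exchangeable, so Theorem 5 gives $E\|R_0\|^2=o(p)$. Let $z=\Omega_0+\lambda\beta$ be the first row of $\mathcal O$.

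The joint density of $(\mathcal O,\beta)$ is $f(\mathcal O-\tilde y\beta^T)$ times the normal density of $\beta$. Differentiating in $\lambda$,

$$\frac d{d\lambda}E_\lambda\psi=E_\lambda\{\psi\langle\beta,\Omega_0+R_0\rangle\}=E_\lambda\{\psi(\langle\beta,z\rangle-\lambda\Delta^2)\}+o(1).\tag{6.12}$$

Here we used $E\langle\beta,R_0\rangle^2=\Delta^2p^{-1}E\|R_0\|^2\to0$ and $\|\beta\|^2\to\Delta^2$ in $L^1$.

The gradient in $\beta$ of the joint log-density has mean zero given $\mathcal O$. That is,

$$(p\Delta^{-2}+h+\lambda^2)E(\beta\mid\mathcal O)=\mathcal O^T\tilde y+E(R^T\tilde y\mid\mathcal O).\tag{6.13}$$

We claim that $E|\langle z,R^T\tilde y\rangle|=o(p)$. Write

$$\langle z,R^T\tilde y\rangle=\lambda\langle z,R_0\rangle+\lambda\Big\langle\beta,\sum_{i\ge1}y_iR_i\Big\rangle+\sum_{i\ge1}y_ia_i,\qquad a_i=\langle\Omega_0,R_i\rangle.$$

The first term is $o(p)$ in $L^1$ by the Cauchy–Schwarz inequality. The second has mean square at most $Cp^{-1}hE\|R\|_F^2=o(p^2)$.

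For the third, the $a_i$ are exchangeable and $\sum y_i=0$. Given the unordered values, $\sum y_ia_i$ therefore has second moment at most $h(N-1)^{-1}\sum a_i^2$. Using exchangeability of all $M$ rows and Jensen's inequality,

$$E\Big|\sum y_ia_i\Big|\le CE\|R\Omega_0\|\le CE\Big(M^{-1}\sum_j\|R\Omega_j\|^2\Big)^{1/2}\le CM^{-1/2}E(\|\Omega\|\,\|R\|_F).$$

The operator norm of a matrix with independent, centered, sub-Gaussian entries satisfies $E\|\Xi\|^2=O(p)$, and $\|\Omega\|=\|\Xi\|$. So the right side is $o(p)$, and the claim holds.

Take the inner product of (6.13) with $z$. We have $\langle z,\mathcal O^T\tilde y\rangle=hV+\lambda\|z\|^2$, $\|z\|^2/p\to1$ in $L^1$, and $p\Delta^{-2}+h=hs^2/\Delta^2$. Thus, up to terms vanishing in $L^1$ uniformly in $\lambda$,

$$E(\langle\beta,z\rangle\mid\mathcal O)-\lambda\Delta^2=\frac{\Delta^2}{s^2}\Big(V+\frac{\lambda p}h\Big)-\lambda\Delta^2=\rho(W-\lambda\rho).$$

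Together with (6.12) this is (6.5), and Lemma 1 applies. ∎

6.7. *Proof of Theorem 4.* Let $d(x)$ be the distance from $x\in\mathbb R$ to $\{-1,1\}$. Given $\varepsilon_0>0$, choose $\sigma$ small and let each $F_k$ be the same odd Lipschitz approximation to the sign function. We can arrange that the components of $\xi$ have variance 1 and that the mean of $d$ under their law is at most $\varepsilon_0$. The constants below do not depend on this choice.

Our rule uses only differences of data vectors, and begins by applying a uniformly random rotation to them. It is therefore a randomized function of the distances. We describe it in the original coordinates.

Let $\bar X'$ be the mean of the first $r=\lfloor m/2\rfloor$ training vectors, and let $\bar\xi'$ be the mean of their noise terms. Choose an orthogonal matrix $O$ to minimize

$$\sum_{i\le r}\sum_kd[\{O(X_i-\bar X')\}_k].$$

This matrix is independent of $\mu$. By symmetrization and contraction,

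$$E\sup_{\|u\|=1}\Big|r^{-1}\sum_{i\le r}d(\langle u,\xi_i\rangle)-Ed(\langle u,\xi\rangle)\Big|\le C(p/r)^{1/2}.$$

Also $E\|\bar\xi'\|\le(p/r)^{1/2}$. Compare $O$ with the identity matrix. We find that $w=O(\xi_0-\bar\xi')$ satisfies

$$p^{-1}\sum_kEd(w_k)\le C\varepsilon_1,\qquad\varepsilon_1=\varepsilon_0+(p/r)^{1/2}.$$

Fix a bounded function $\phi$, with two bounded derivatives, such that $\phi(x)=x\mp1$ when $|x\mp1|\le1/2$. Then $\phi^2\le Cd$ and $|\phi'-1|\le Cd$. Let $\hat\mu=\mu+e$ be the mean of the remaining $X$-sample minus $\bar Y$. Applying $\phi$ componentwise, define

$$T'=\langle O\hat\mu,\phi\{O(Z-\bar X')\}\rangle.$$

Put $\beta=O\mu$, which is normal and independent of $w$. Let $\omega=0$ if $Z$ is from $\Pi_X$, and $\omega=1$ otherwise. Then $O(Z-\bar X')=w-\omega\beta$, and Taylor expansion gives

$$T'=\sum_k\beta_k\phi(w_k)-\omega\sum_k\beta_k^2\phi'(w_k)+O\Big(\sum_k|\beta_k|^3\Big)+\langle Oe,\phi(w-\omega\beta)\rangle.$$

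The vector $e$ is centered, has covariance at most $Cr^{-1}I$, and is independent of $(O,w,\beta)$. Hence, for $\varepsilon_1\le1$,

$$E|T'+\omega\Delta^2|\le C\varepsilon_1^{1/2}+o(1).$$

Assign $Z$ to $\Pi_X$ when $T'>-\Delta^2/2$. By Markov's inequality, the limiting error is at most $\varepsilon$ once $\varepsilon_0$ is small and $\alpha$ is large. ∎

6.8. *Proof of Theorem 6.* The mutual information is $H(\mathsf Y)-H(G)$. Replace sign columns by normal columns one at a time, as in Section 6.5, now with $t=1$ and

$$D=(\gamma/N)^{1/2}(x_ix_j)_{i<j}.$$

Choose $b>1$ with $\gamma b<1$, and condition the normal column on $\|x\|^2\le bN$. As before, this changes the entropy by $O(1)$.

For independent columns $x,x'$ of either type,

$$\langle D,D'\rangle=\frac\gamma{2N}\Big(\langle x,x'\rangle^2-\sum_ix_i^2x_i'^2\Big)\Rightarrow\frac\gamma2(\chi_1^2-1).$$

Both types of entry have variance proxy 1. So $E\exp(r\langle D,D'\rangle)\le C(1-r\gamma b)^{-1/2}$ for some $r>1$. The $K$'s in Lemma 2 are therefore bounded, and $\delta\to0$.

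It remains to bound the variance. Let $Q'$ and $B$ be the current matrix and observation with the column removed. Let $\Theta$ be the symmetric matrix with zero diagonal whose upper part is $\nabla\log q(B)=-E(G\mid B)$.

The observation $B$ is affine in each entry of $Q'$, and the derivative of $\log q(B)$ in that entry is $(\gamma/N)^{1/2}(\Theta Q')_{ik}$. The Hessian of $\log q$ is at least $-I$, and flipping a sign moves $B$ by at most $2\gamma^{1/2}$. A flip thus decreases $\log q(B)$ by at most

$$2(\gamma/N)^{1/2}|(\Theta Q')_{ik}|+2\gamma.$$

Apply the one-sided Efron–Stein inequality to the signs and the Poincaré inequality to the normal variables. This gives

$$\operatorname{var}\log q(B)\le CE\{\|\Theta\|_F^2(1+\|Q'\|^2/N)\}+CNp=O(N^2),$$

because $E\|\Theta\|_F^4=O(N^4)$ and $E\|Q'\|^4=O(N^2)$. By Lemma 2 each of the $p$ replacements costs $o(N)$, and the theorem follows. ∎

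## REFERENCES

Barbier, J., Camilli, F., Ko, J. and Okajima, K. (2025). Phase diagram of extensive-rank symmetric matrix factorization beyond rotational invariance. *Phys. Rev. X* **15**.

Bickel, P. J., Kur, G. and Nadler, B. (2018). Projection pursuit in high dimensions. *Proc. Natl. Acad. Sci. USA* **115**.

Bubeck, S. and Ganguly, S. (2018). Entropic CLT and phase transition in high-dimensional Wishart matrices. *Int. Math. Res. Not.*

Caffarelli, L. A. (2000). Monotonicity properties of optimal transportation and the FKG and related inequalities. *Comm. Math. Phys.* **214**.

Chan, Y.-B. and Hall, P. (2009). Scale adjustments for classifiers in high-dimensional, low sample size settings. *Biometrika* **96**.

Chatterjee, S. (2009). Fluctuations of eigenvalues and second order Poincaré inequalities. *Probab. Theory Related Fields* **143**.

Dandi, Y., Stephan, L., Krzakala, F., Loureiro, B. and Zdeborová, L. (2023). Universality laws for Gaussian mixtures in generalized linear models. *NeurIPS*.

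Das Gupta, S. (1965). Optimum classification rules for classification into two multivariate normal populations. *Ann. Math. Statist.* **36**.

Dobriban, E. and Wager, S. (2018). High-dimensional asymptotics of prediction: Ridge regression and classification. *Ann. Statist.* **46**.

El Karoui, N. (2010). The spectrum of kernel random matrices. *Ann. Statist.* **38**.

Hall, P. and Li, K.-C. (1993). On almost linearity of low dimensional projections from high dimensional data. *Ann. Statist.* **21**.

Hall, P., Marron, J. S. and Neeman, A. (2005). Geometric representation of high dimension, low sample size data. *J. Roy. Statist. Soc. B* **67**.

Hall, P. and Pham, T. (2010). Optimal properties of centroid-based classifiers for very high-dimensional data. *Ann. Statist.* **38**.

Ingster, Yu. I., Pouet, C. and Tsybakov, A. B. (2009). Sparse classification boundaries. arXiv:0903.4807.

Korada, S. B. and Montanari, A. (2011). Applications of the Lindeberg principle in communications and statistical learning. *IEEE Trans. Inform. Theory* **57**.

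Li, Z., Zhang, Y. and Arora, S. (2021). Why are convolutional nets more sample-efficient than fully-connected nets? *ICLR*.

Maillard, A., Krzakala, F., Mézard, M. and Zdeborová, L. (2022). Perturbative construction of mean-field equations in extensive-rank matrix factorization and denoising. *J. Stat. Mech.*

Mikulincer, D. and Shenfeld, Y. (2023). On the Lipschitz properties of transportation along heat flows. In *Geometric Aspects of Functional Analysis*. Springer.

Minsker, S., Ndaoud, M. and Shen, Y. (2021). Minimax supervised clustering in the anisotropic Gaussian mixture model: A new take on robust interpolation. Preprint.

Montanari, A. and Saeed, B. (2022). Universality of empirical risk minimization. *COLT*.

Ng, A. Y. (2004). Feature selection, $L_1$ vs. $L_2$ regularization, and rotational invariance. *ICML*.

Perry, A., Wein, A. S., Bandeira, A. S. and Moitra, A. (2018). Optimality and sub-optimality of PCA I: Spiked random matrix models. *Ann. Statist.* **46**.

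Reeves, G. (2017). Conditional central limit theorems for Gaussian projections. *ISIT*.

Rohban, M. H., Ishwar, P., Orten, B., Karl, W. C. and Saligrama, V. (2013). An impossibility result for high dimensional supervised learning. arXiv:1301.6915.

Seddik, M. E. A., Louart, C., Tamaazousti, M. and Couillet, R. (2020). Random matrix theory proves that deep learning representations of GAN-data behave as Gaussian mixtures. *ICML*.
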